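\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GOE}{\mathrm{GOE}_N}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\unn}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\hn}{\Vert h\Vert_*}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}

\title{\scshape Eigenvector universality for generalized Wigner matrices
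by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benigni and Lopatto proved that finitely many projections of arbitrary
eigenvectors of a generalized Wigner matrix are asymptotically jointly
Gaussian, at a polynomial rate. We give a short proof which uses no flow.
In the eigenbasis of $H_0$, a projection of an eigenvector of
$H_0+\sqrt t\,\GOE$ is a Rademacher sum, and its covariance is found by
making a few neighboring eigenvalues of $H_0$ equal. The only random matrix
inputs are rigidity and the isotropic local law. The same estimate gives the
Gumbel law for the largest entry of an eigenvector, without assuming
subexponential decay.
\end{abstract}

\section{Introduction and main results}

The Porter--Thomas law for nuclear reaction widths \cite{PT56} rests on the
idea that the amplitudes of a complicated wave function behave like Gaussian
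variables. Once the Hamiltonian is replaced by a random matrix, as in Wigner's
work \cite{Wig55}, this becomes a prediction about eigenvectors. It is easiest
to check for the Gaussian Orthogonal Ensemble $\GOE$, the symmetric matrix
whose entries on and above the diagonal are independent centered Gaussians of
variance $(1+\delta_{ij})/N$. Orthogonal conjugation preserves its law, so its
eigenbasis is Haar distributed. Any fixed number of eigenvector entries,
multiplied by $\sqrt N$, therefore converge to independent standard Gaussians.

For non-invariant matrices, this was first proved by Knowles and Yin
\cite{KY13} and by Tao and Vu \cite{TV12}, assuming that four moments of the
entries are Gaussian (two at the edge, in \cite{KY13}). Bourgade and Yau
\cite{BY17} removed this assumption by means of the eigenvector moment flow.
They treated several eigenvectors in one direction, or one eigenvector in
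several directions. Marcinek and Yau \cite{MY22} allowed both to vary, in the
bulk. The joint law in the whole spectrum was obtained by Benigni and Lopatto
\cite{BL26}. They compare the Dyson vector flow with a reference dynamics
which has an Ornstein--Uhlenbeck component, and show by an entropy argument
that the latter relaxes.

For the largest entry of an eigenvector, the sharp first order upper bound is
in \cite{BL22}. The Gumbel law was proved at the edge in \cite{BBS26}, at fixed
energy in \cite{Osm26}, and at every fixed index in \cite{BL26}, the last under
a subexponential decay assumption.

\subsection{Main results}
We show that the symmetry which remains after adding a small $\GOE$ to a
matrix is enough to prove the universality theorem of \cite{BL26}. As in that
theorem, matrices are real symmetric.

\begin{definition}\label{def:wigner}
A symmetric $N\times N$ random matrix $W$ is a generalized Wigner matrix if its
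entries $(w_{ij})_{i\le j}$ are independent and centered and, with
$s_{ij}^2=\E w_{ij}^2$,
\[
\sum_{i=1}^N s_{ij}^2=1,\qquad \frac cN\le s_{ij}^2\le\frac CN,\qquad
\E|\sqrt N w_{ij}|^n\le C_n\quad(n\ge1)
\]
for all $i,j$, where $c,C,C_n$ are positive constants.
\end{definition}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues and $(\bu_k)$ a
corresponding orthonormal eigenbasis. Put $\bv_k=\sqrt N\varepsilon_k\bu_k$,
where the $\varepsilon_k$ are uniform signs, independent of each other and of
the matrix. Fix deterministic indices $k(1),\dots,k(Q)\in\unn1N$, with
repetitions allowed, and deterministic unit vectors
$\bq_1,\dots,\bq_Q\in\R^N$. We compare
\[
X_N=\big(\scp{\bq_a}{\bv_{k(a)}}\big)_{a=1}^Q
\qquad\text{with}\qquad
G_N\sim\mathcal N(0,\Gamma),\quad
\Gamma_{ab}=\delta_{k(a)k(b)}\scp{\bq_a}{\bq_b}.
\]
We write $X_N(H)$ to specify the matrix, and $p$ for the size of
$\mathcal K=\{k(1),\dots,k(Q)\}$.

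\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon>0$ such that the following holds.
Let $W$ be a generalized Wigner matrix, let $Q$ be fixed, and let
$h:\R^Q\to\R$ be smooth, with $\Vert h\Vert_\infty\le K_1$ and
$|\partial^nh(x)|\le K_2(1+|x|)^{K_2}$ for $|n|\le5$. Then
\[
\big|\E h(X_N)-\E h(G_N)\big|\le C_hN^{-\varepsilon},
\]
where $C_h$ depends only on $K_1,K_2,Q$ and the constants in
Definition~\ref{def:wigner}.
\end{theorem}

This is \cite[Theorem 1.2]{BL26}, except that there $\varepsilon$ depends on
$Q$ and the Hessian of $h$ is also assumed bounded. Our argument does not see
the number of projections if test functions are measured by
\[
\hn=\max_{0\le d\le5}\ \sup_{x\in\R^Q}\ \sum_{a_1,\dots,a_d=1}^Q
|\partial_{a_1}\cdots\partial_{a_d}h(x)|,
\]
as is customary in high-dimensional central limit theorems \cite{CCK13}. So we
prove the following statement, and deduce Theorem~\ref{thm:main} by truncation.

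\begin{theorem}\label{thm:general}
There is an absolute constant $\varepsilon_0>0$ such that, for every
generalized Wigner matrix, $Q\le N^2$, $p\le N^{\varepsilon_0}$ and
$h\in\mathcal C^5(\R^Q)$,
\[
\big|\E h(X_N)-\E h(G_N)\big|\le CN^{-\varepsilon_0}\hn,
\]
where $C$ depends only on the constants in Definition~\ref{def:wigner}.
\end{theorem}

Taking all $N$ coordinates of one eigenvector, we also recover
\cite[Theorem 1.3 and Corollary 1.4]{BL26} without their decay assumption.

\begin{corollary}\label{cor:gumbel}
Let $W$ be a generalized Wigner matrix and $b_N=2\log N-\log\log N-\log\pi$.
Uniformly in $k\in\unn1N$, the point process
$\Xi_{N,k}=\sum_{\alpha}\delta_{N\bu_k(\alpha)^2-b_N}$ converges in law to the
Poisson process of intensity $\frac12e^{-x/2}dx$, and any fixed number of its
largest atoms converge jointly to those of the limit. In particular,
$\P(N\Vert\bu_k\Vert_\infty^2-b_N\le x)\to\exp(-e^{-x/2})$.
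\end{corollary}

Our exponent $\varepsilon_0$ is small. We do not reprove the separate results
\cite[Theorems 1.6 and 1.7]{BL26}, which give nearly optimal rates when the
entries have smooth densities. The first of them is derived there from a
dynamical estimate, \cite[Theorem 2.4]{BL26}. Appendix~\ref{app} contains a
short proof of that estimate, which is not used in the rest of the paper.

\subsection{Sketch of the proof}
We keep the usual three steps: a priori estimates, universality for Gaussian
divisible matrices, and comparison. The first is quoted, and the new idea is in
the second.

In the eigenbasis of $H_0$, the matrix $H_0+\sqrt t\,\GOE$ becomes
$\Lambda+\sqrt t\,\GOE$ with $\Lambda$ diagonal. Call its eigenvectors
$\psi_k$. Their joint law is invariant under every orthogonal matrix which
commutes with $\Lambda$, and we use this twice. First, diagonal sign matrices
commute with $\Lambda$. If $y_j$ are the coordinates of $\sqrt N\bq$ in this
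basis, then
\[
\scp{\bq}{\bv_k}\overset{(d)}{=}\sum_j\sigma_j\,y_j\psi_k(j)
\]
with independent signs $\sigma_j$. This sum is nearly a standard Gaussian if
$\psi_k$ is spread out and $\sum_jy_j^2\psi_k(j)^2\approx1$.

Second, suppose that $\Lambda$ were constant on a block $J$ of $\ell$
consecutive indices. Then $\psi_k$ restricted to $J$ would point in a uniform
direction. It would be spread out, and it would only see the average of $y_j^2$
over $J$, which is close to $1$ by the local law. In fact $\Lambda$ varies by
at most $(\ell/N)^{2/3}$ on $J$, while each diagonal entry carries noise of
size $\sqrt{t/N}$. When $\ell^7\le Nt^3$, flattening $\Lambda$ on $J$ is
therefore a change of measure with density bounded in $L^2$. We cannot flatten
all blocks at once, but a union bound makes this unnecessary. This is done in
Section~\ref{sec:gauss}, and it replaces the whole analysis of the flow.

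Both symmetries have precedents. Random signs were used in \cite{TV12} to treat
projections for symmetrically distributed entries, and in \cite{BL26} to bound
an error term. Rotating within groups of equal or nearly equal eigenvalues is
the source of equidistribution in \cite{Zel92,CG16}, where the randomness is
constructed to have this symmetry. Gaussian limits for eigenvectors of a
deterministic matrix plus noise appear in \cite{Ben20}, by dynamical methods,
and in \cite{MV22}, which exploits the invariance of GUE noise and treats a
typical index.

The third step, in Section~\ref{sec:proofs}, is the replacement scheme of Tao
and Vu \cite{TV12}, adapted to unequal variances and arbitrary directions. It
needs only gaps of size $N^{-1-\delta}$, even at the edge. These follow from an
argument of Nguyen, Tao and Vu \cite{NTV17} and the Berry--Esseen theorem. We
give full proofs. Thus we need neither the Green function comparison theorems
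of \cite{KY13,BY17} nor the level repulsion estimate of \cite{BL22}, which
itself rests on gap universality.

\section{Analysis of Gaussian divisible matrices}\label{sec:gauss}

Throughout, $N$ is large. An event holds \emph{with overwhelming probability}
(w.o.p.) if for every $D>0$ its probability is eventually at least $1-N^{-D}$.
We write $A\prec B$ if for every $\xi>0$ we have $|A|\le N^\xi B$ w.o.p. These
statements are uniform in deterministic indices and unit vectors, and over
matrices with given constants in Definition~\ref{def:wigner}. We take union
bounds over polynomially many of them without comment.

\subsection{A priori estimates}
Let $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, and define $\gamma_j\in[-2,2]$ by
$N\int_{-2}^{\gamma_j}\rho=j$. For $z=E+i\eta$ in the range below, the
Stieltjes transform $m$ of $\rho$ satisfies $c\le|m(z)|\le1$ and
$\im m(z)\le C\sqrt{||E|-2|+\eta}$. Set $\Gr(z)=(W-z)^{-1}$. The next theorem
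is all that we take from random matrix theory. Part (i) is from
\cite{EYY12} and \cite[Theorem 7.6]{EKYY13}. Parts (ii) and (iii) are
\cite[Theorems 2.12 and 2.16, Remark 2.6]{BEKYY14}.

\begin{theorem}\label{thm:input}
Let $W$ be a generalized Wigner matrix, $\bq,\bq'$ deterministic unit vectors,
and $\omega>0$ fixed.
\begin{enumerate}
\item[(i)] $\lambda_j-\gamma_j\prec N^{-2/3}\min(j,N+1-j)^{-1/3}$, and hence
$\sup_E\big|\#\{j:\lambda_j\le E\}-N\int_{-\infty}^E\rho\big|\prec1$.
\item[(ii)] Simultaneously for all $|E|\le5$ and $N^{-1+\omega}\le\eta\le5$,
\[
\scp{\bq}{\Gr(z)\bq'}-m(z)\scp{\bq}{\bq'}\prec
\sqrt{\frac{\im m(z)}{N\eta}}+\frac1{N\eta}.
\]
\item[(iii)] $\max_jN\scp{\bq}{\bu_j}^2\prec1$.
\end{enumerate}
\end{theorem}

By (i), simultaneously for all intervals $I\subset\R$,
\begin{equation}\label{eq:count}
\#\{j:\lambda_j\in I\}\prec1+N|I|.
\end{equation}

Let $\ell=\lfloor N^{1/10}\rfloor$, and partition $\unn1N$ into intervals of
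between $\ell$ and $2\ell$ indices, called \emph{blocks}. We need the local law
summed over a block. As in \cite{CES23,BL26}, this comes from Pleijel's contour
argument.

\begin{lemma}\label{lem:blocks}
Let $J$ be a block and
$d_j=N\scp{\bq}{\bu_j}\scp{\bq'}{\bu_j}-\scp{\bq}{\bq'}$. Then
\[
\max_{i,j\in J}|\lambda_i-\lambda_j|\le C(\ell/N)^{2/3}\quad\text{w.o.p.},
\qquad\text{and}\qquad \sum_{j\in J}d_j\prec\sqrt\ell .
\]
\end{lemma}

\begin{proof}
Let $x=\gamma_{\min J}$, $x'=\gamma_{\max J}$ and $L=x'-x$, and let $\kappa$ be
the maximum of $2-|E|$ on $[x,x']$. Then $\kappa\ge L/2$, and by concavity
$2-|E|\ge\kappa/2$ on at least half of $[x,x']$. Since
$N\int_x^{x'}\rho=|J|-1$, we get
\begin{equation}\label{eq:width}
L\ge c\ell/N,\qquad NL\sqrt{\kappa+L}\le C\ell .
\end{equation}
In particular $L\le C(\ell/N)^{2/3}$, and the first claim follows from
rigidity.

We have $d_j\prec1$, and $J$ differs from $\{j:\lambda_j\in[x,x']\}$ by
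$\prec1$ indices. So it suffices to sum over the latter set. Let
$\eta_0=N^{-19/20}<L$. Let $\mathcal C$ be the positively oriented boundary of
the rectangle $[x,x']\times[-L,L]$, with the two segments $|\im z|<\eta_0$
removed. For real $\lambda$,
\[
\frac1{2\pi i}\int_{\mathcal C}\frac{dz}{z-\lambda}
=\mathbf 1_{[x,x']}(\lambda)
+O\Big(\min\Big\{1,\frac{\eta_0}{\operatorname{dist}(\lambda,\{x,x'\})}\Big\}\Big).
\]
By \eqref{eq:count} and a dyadic decomposition, the sum of these errors over
$\lambda=\lambda_j$ is $\prec N\eta_0\le C\sqrt\ell$. It remains to bound the
integral over $\mathcal C$ of
\[
f(z)=\sum_j\frac{d_j}{\lambda_j-z}
=N\scp{\bq}{\Gr(z)\bq'}-\scp{\bq}{\bq'}\Tr\Gr(z).
\]
Apply Theorem~\ref{thm:input}(ii) to $\bq,\bq'$ and to each diagonal entry of
$\Gr$. The terms $m(z)$ cancel, so on $\mathcal C$ we have
$f(z)\prec(N\sqrt{\kappa+L}/\eta)^{1/2}+1/\eta$, where $\eta=|\im z|$. Hence
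\[
\int_{\mathcal C}|f(z)||dz|\prec\big(NL\sqrt{\kappa+L}\big)^{1/2}+\log N
\le C\sqrt\ell
\]
by \eqref{eq:width}.
\end{proof}

\subsection{Rotating one block}
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ be deterministic
and $t>0$. Almost surely, $\Lambda+\sqrt t\,\GOE$ has simple spectrum. Let
$\Psi=(\psi_1,\dots,\psi_N)$ be its ordered orthonormal eigenbasis, with
independent uniform signs. If $O$ is orthogonal and commutes with $\Lambda$,
then conjugation by $O$ preserves the law of the matrix. Therefore
\begin{equation}\label{eq:symmetry}
O\Psi\overset{(d)}{=}\Psi .
\end{equation}

\begin{lemma}\label{lem:rotation}
Let $J$ be a block such that $\sum_{j\in J}(\lambda_j-\mu)^2\le C_0t/N$ for
some $\mu\in\R$ and some constant $C_0$. Let $\phi$ be a deterministic linear
combination of the $\psi_k$. Then for every deterministic $d\in\R^J$,
\[
\sum_{j\in J}d_j\phi(j)^2\prec
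\frac{|\sum_{j\in J}d_j|+\Vert d\Vert_2}{\ell}\sum_{j\in J}\phi(j)^2 ,
\]
uniformly in $\Lambda$, $t$, $\phi$ and $d$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda_j=\mu$ for all $j\in J$. Then \eqref{eq:symmetry}
holds for every rotation of the coordinates in $J$. So the restriction $\phi_J$
has the law of $\Vert\phi_J\Vert\,g/\Vert g\Vert$, where $g$ is an independent
standard Gaussian vector in $\R^J$. By Bernstein's inequality,
$\sum_jd_j(g_j^2-1)\prec\Vert d\Vert_2$ and $\Vert g\Vert^2\ge\ell/2$ w.o.p.
This proves the claim in this case.

In general, let $\widetilde\P$ be the law of the matrix and the signs when
$\lambda_j$ is replaced by $\mu$ for $j\in J$. The laws $\P$ and $\widetilde\P$
differ only in the means of $|J|$ independent Gaussian entries of variance
$2t/N$. Thus
\[
\widetilde\E\bigg[\Big(\frac{d\P}{d\widetilde\P}\Big)^2\bigg]
=\exp\Big(\frac N{2t}\sum_{j\in J}(\lambda_j-\mu)^2\Big)\le e^{C_0/2}.
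\]
By Cauchy--Schwarz,
$\P(\mathcal A)\le e^{C_0/4}\,\widetilde\P(\mathcal A)^{1/2}$ for every event
$\mathcal A$. So whatever holds w.o.p.\ under $\widetilde\P$ also does
under $\P$.
\end{proof}

\subsection{The central limit theorem}
\begin{proposition}\label{prop:gauss}
Let $T=H_0+\sqrt t\,\GOE$, where $H_0$ is a generalized Wigner matrix
independent of $\GOE$ and $t\ge N^{-1/10}$. If $Q\le N^2$ and $p\le N^{1/20}$,
then
\[
\big|\E h(X_N(T))-\E h(G_N)\big|\le CN^{-1/21}\hn .
\]
\end{proposition}

\begin{proof}
Let $\lambda_j,\bu_j$ be the eigenvalues and eigenvectors of $H_0$, and put
$y_{ja}=\sqrt N\scp{\bq_a}{\bu_j}$. Given $H_0$, the matrix of $T$ in the basis
$(\bu_j)$ is distributed as $\Lambda+\sqrt t\,\GOE$. Define $Y_j\in\R^Q$ by
$Y_{ja}=y_{ja}\psi_{k(a)}(j)$, so that $X_N(T)$ has the law of $\sum_jY_j$.
Applying \eqref{eq:symmetry} to diagonal sign matrices, we get
\[
X_N(T)\overset{(d)}{=}\sum_{j=1}^N\sigma_jY_j ,
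\]
where the $\sigma_j$ are independent uniform signs, independent of $(Y_j)$. Let
$\Sigma=\sum_jY_jY_j^\top$. We claim that
\begin{equation}\label{eq:two}
\max_{a,b}|\Sigma_{ab}-\Gamma_{ab}|\prec\ell^{-1/2},\qquad
\sum_j\max_aY_{ja}^4\prec\ell^{-1/2}.
\end{equation}

By Lemma~\ref{lem:blocks}, w.o.p.\ every block satisfies
\[
\sum_{j\in J}(\lambda_j-\lambda_{\min J})^2\le C\ell^{7/3}N^{-4/3}
\le CN^{-11/10}\le Ct/N .
\]
We may therefore apply Lemma~\ref{lem:rotation} conditionally on $H_0$. Since
the $\psi_k$ are orthonormal,
\[
\Sigma_{ab}-\Gamma_{ab}=\sum_jd_j\,\psi_{k(a)}(j)\psi_{k(b)}(j),\qquad
d_j=y_{ja}y_{jb}-\scp{\bq_a}{\bq_b}.
\]
The $d_j$ depend only on $H_0$. On each block, both their sum and their
Euclidean norm are $\prec\sqrt\ell$, by Lemma~\ref{lem:blocks} and
Theorem~\ref{thm:input}(iii). For $\phi=\psi_{k(a)}\pm\psi_{k(b)}$ we sum
Lemma~\ref{lem:rotation} over the blocks and find
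\[
\sum_{j=1}^Nd_j\phi(j)^2\prec\ell^{-1/2}\Vert\phi\Vert^2\le4\ell^{-1/2}.
\]
Polarization gives the first bound in \eqref{eq:two}. Next,
Lemma~\ref{lem:rotation} with $d$ a coordinate vector gives
$\psi_k(j)^2\prec1/\ell$. As $y_{ja}\prec1$, we obtain
\[
\sum_j\max_aY_{ja}^4\prec\sum_{k\in\mathcal K}\sum_j\psi_k(j)^4
\prec p/\ell\le C\ell^{-1/2},
\]
which is the second bound.

Now condition on $(Y_j)$, and replace the $\sigma_j$ one at a time by standard
Gaussians. The first three moments agree, so by Taylor's formula the
expectation of $h$ changes in total by at most $\hn\sum_j\max_aY_{ja}^4$. The
resulting vector $Z$ has law $\mathcal N(0,\Sigma)$. Taking $G_N$ independent
of it and integrating by parts,
\[
\Big|\frac d{ds}\E h\big(\sqrt sZ+\sqrt{1-s}\,G_N\big)\Big|
=\frac12\Big|\sum_{a,b}(\Sigma_{ab}-\Gamma_{ab})\,
\E\partial_a\partial_bh\big(\sqrt sZ+\sqrt{1-s}\,G_N\big)\Big|
\le\hn\max_{a,b}|\Sigma_{ab}-\Gamma_{ab}| .
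\]
By \eqref{eq:two}, the conditional error is $\prec N^{-1/20}\hn$. It is always
at most $2\hn$, so we conclude by taking expectations.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Small gaps}
\begin{lemma}\label{lem:gap}
Let $W$ be a generalized Wigner matrix and fix $\xi>0$. For $k<N$ and
$r\ge N^{-1/2}$,
\[
\P(\lambda_{k+1}-\lambda_k\le r/N)\le N^\xi r .
\]
\end{lemma}

\begin{proof}
We follow \cite{NTV17}. Let $W^{(j)}$ be $W$ with row and column $j$ removed,
and let $\mu$ be its $k$-th eigenvalue. By interlacing,
$\mu\in[\lambda_k,\lambda_{k+1}]$. Choose a unit eigenvector $\phi$ for $\mu$
as a function of $W^{(j)}$, and extend it by $\phi(j)=0$. Then
$W\phi=\mu\phi+\zeta_j\be_j$, where $\zeta_j=\sum_{i\ne j}w_{ji}\phi(i)$.
Pairing with $\bu_k$ gives
\[
|\zeta_j|\,|\bu_k(j)|\le\lambda_{k+1}-\lambda_k .
\]
The coordinates with $\bu_k(j)^2\ge1/(4N)$ carry at least $3/4$ of the mass of
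$\bu_k$. Hence
\begin{equation}\label{eq:gap}
\tfrac34\,\mathbf 1\{\lambda_{k+1}-\lambda_k\le r/N\}
\le\Vert\bu_k\Vert_\infty^2\sum_j\mathbf 1\{\sqrt N|\zeta_j|\le2r\}.
\end{equation}

The resolvent of $W^{(j)}$ has diagonal entries
$\Gr^{(j)}_{ii}=\Gr_{ii}-\Gr_{ij}^2/\Gr_{jj}$. By Theorem~\ref{thm:input},
they are w.o.p.\ bounded at $z=\mu+i\eta$ with $\eta=N^{-1+\omega}$, for any
fixed small $\omega>0$. Since $\phi(i)^2\le\eta\im\Gr^{(j)}_{ii}(z)$, we get
$\Vert\phi\Vert_\infty\prec N^{-1/2}$.

Given $W^{(j)}$, the variable $\sqrt N\zeta_j$ is a sum of independent centered
terms. Their variances add up to at least $c$, and their third absolute moments
to at most $C\Vert\phi\Vert_\infty$. By the Berry--Esseen theorem,
\[
\P(\sqrt N|\zeta_j|\le2r)\le C\big(r+\E\Vert\phi\Vert_\infty\big)
\le N^{\xi/2}r .
\]
Take expectations in \eqref{eq:gap} and use
$\Vert\bu_k\Vert_\infty^2\prec1/N$.
\end{proof}

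\subsection{Derivatives of eigenvectors}
Let $\delta\in(0,1/100]$ be a constant, to be chosen below, and assume from now
on that $p\le N^{\delta/4}$ and $Q\le N^2$. For a symmetric matrix $H$, set
\[
S_k=\frac1N\sum_{m\ne k}\frac{\bu_m\bu_m^\top}{\lambda_m-\lambda_k},\qquad
\Theta(H)=N^{-4\delta}\sum_{k\in\mathcal K}\Tr S_k^2,
\]
with $\Theta=\infty$ if some $\lambda_k$, $k\in\mathcal K$, is a multiple
eigenvalue. Fix a smooth $\chi:[0,\infty]\to[0,1]$ equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty]$. Writing $\E_\varepsilon$ for the average over the signs
of the eigenvectors, define
\[
F(H)=\chi(\Theta(H))\,\E_\varepsilon h(X_N(H)).
\]
Eigenvectors of simple eigenvalues are locally smooth up to sign, and $F$
vanishes near every matrix with $\Theta>2$. Hence $F$ is $\mathcal C^5$ on the
space of symmetric matrices.

The cutoff costs little. For a generalized Wigner matrix, Lemma~\ref{lem:gap}
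shows that, with probability at least $1-2pN^{-7\delta/8}$, every $\lambda_k$
with $k\in\mathcal K$ is at distance at least $N^{-1-\delta}$ from its
neighbors. On this event, \eqref{eq:count} and a dyadic decomposition give
$\Tr S_k^2\prec N^{2\delta}$, so that $\Theta\le1$ up to an event of negligible
probability. Therefore
\begin{equation}\label{eq:cutoff}
\big|\E h(X_N(W))-\E F(W)\big|\le N^{-\delta/2}\hn .
\end{equation}

\begin{lemma}\label{lem:derivatives}
Let $V=\be_i\be_j^\top+\be_j\be_i^\top$ with $i\ne j$, or
$V=\be_i\be_i^\top$ with $i=j$, and let $\partial_V$ be the derivative in
direction $V$. There is an absolute constant $C_*$, independent of $\delta$,
such that for $0\le d\le5$:
\begin{enumerate}
\item[(a)] $|\partial_V^dF(H)|\le N^{C_*}\hn$ for every symmetric $H$;
\item[(b)] if $W$ is a generalized Wigner matrix, then
$\sup_{|s|\le1/8}|\partial_V^dF(W+sV)|\le N^{C_*\delta}\hn$ w.o.p.
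\end{enumerate}
\end{lemma}

\begin{proof}
We need only consider matrices with $\Theta\le2$. Fix $k\in\mathcal K$ and
write $\bv=\bv_k$, $S=S_k$. Then
\begin{equation}\label{eq:S}
\Vert S\Vert\le2N^{2\delta},\qquad
|\Tr S^n|\le(2N^{2\delta})^n\quad(n\ge2).
\end{equation}
First order perturbation theory gives
$\partial_V\lambda_k=\scp{\bv}{V\bv}/N$ and $\partial_V\bv=-NSV\bv$.
Differentiating the identities $NS(H-\lambda_k)=\Id-\bv\bv^\top/N$ and
$S\bv=0$ gives the case $n=1$ of
\[
\partial_VS^n=-N\sum_{m=1}^nS^mVS^{n+1-m}+n\scp{\bv}{V\bv}S^{n+1}
+\bv\bv^\top VS^{n+1}+S^{n+1}V\bv\bv^\top ,
\]
and the general case follows from the product rule and $S\bv=0$. Let
$\mathcal V=\{\be_i,\be_j,\bq_1,\dots,\bq_Q\}$, and consider the quantities
\begin{equation}\label{eq:basic}
\scp{\bx}{\bv},\qquad N\scp{\bx}{S^n\by}\quad(n\ge1),\qquad
\Tr S^n\quad(n\ge2),\qquad\text{where }\bx,\by\in\mathcal V .
\end{equation}
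By the formulas above, the derivative of each of them is a polynomial in
quantities of the same kind. Its degree, coefficients and number of terms are
bounded in terms of $n$ alone, and $n$ increases by at most one.

Suppose that the quantities \eqref{eq:basic} with $n\le7$ are at most $B\ge1$
in absolute value, for all $k\in\mathcal K$. Then the first five derivatives of
$\Theta$ and of each coordinate of $X_N$ are at most $CpB^C$. By the chain rule
and the definition of $\hn$,
\[
|\partial_V^dF|\le C(pB)^C\hn ,
\]
with an absolute constant $C$. By \eqref{eq:S}, we can always take $B=N^2$.
This proves (a).

For (b) it suffices to show that w.o.p.\ we can take $B=CN^{15\delta}$, at all
matrices $W+sV$ with $|s|\le1/8$ and $\Theta\le2$. Let $\eta=N^{-1+\delta}$ and
$\Gr_s=(W+sV-E-i\eta)^{-1}$, and set
$M_s=\max_{\bx,\by\in\mathcal V}|\scp{\bx}{\Gr_s\by}|$. By
Theorem~\ref{thm:input}, w.o.p.\ $\Vert W\Vert\le5/2$ and $M_0\le2$ for all
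$|E|\le5$. The identity $\Gr_s=\Gr_0-s\Gr_0V\Gr_s$ then gives
$M_s\le2+M_s/2$, that is, $M_s\le4$. So the eigenvectors of $W+sV$ satisfy
\[
\sum_{m:\,|\lambda_m-E|\le\eta}\scp{\bx}{\bu_m}^2
\le2\eta\im\scp{\bx}{\Gr_s\bx}\le8\eta
\qquad(\bx\in\mathcal V,\ |E|\le5).
\]
In particular $\scp{\bx}{\bv}^2\le8N^\delta$. Cutting $[-3,3]$ into intervals
of length $\eta$ and using \eqref{eq:S}, we also get
\[
N\scp{\bx}{|S|\bx}=\sum_{m\ne k}\frac{\scp{\bx}{\bu_m}^2}{|\lambda_m-\lambda_k|}
\le C\eta N\Vert S\Vert+C\log N\le CN^{3\delta}.
\]
By Cauchy--Schwarz,
$N|\scp{\bx}{S^n\by}|\le C\Vert S\Vert^{n-1}N^{3\delta}\le CN^{15\delta}$ for
$n\le7$. The traces are bounded by \eqref{eq:S}.
\end{proof}

\subsection{Eigenvector universality}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\delta=\min\{1/100,1/(20C_*)\}$, $\varepsilon_0=\delta/4$ and
$t=N^{-1/10}$. We first construct a Gaussian divisible matrix with nearly the
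same four moments as $W$. This is a standard step \cite[Lemma 16.2]{EY17}, and
here is an explicit choice. Let
\[
\alpha_{ij}=1-\frac{t(1+\delta_{ij})}{Ns_{ij}^2}=1-O(t).
\]
Let $\widetilde W$ be the symmetric matrix whose entries for $i\le j$ are
independent, each distributed as $w_{ij}/\alpha_{ij}$ with probability
$\alpha_{ij}^3$ and equal to $0$ otherwise. Then
$\E\widetilde w_{ij}^n=\alpha_{ij}^{3-n}\E w_{ij}^n$. Let
$T=\widetilde W+\sqrt t\,\GOE$, with $W$, $\widetilde W$ and $\GOE$
independent. Its entries satisfy
\begin{equation}\label{eq:match}
\E t_{ij}^n=\E w_{ij}^n\quad(n\le3),\qquad
\E t_{ij}^4=\E w_{ij}^4+O(tN^{-2}).
\end{equation}
The variances in each row of $\widetilde W$ add up to
$\theta^2=1-t(1+1/N)$. So $\widetilde W/\theta$ is a generalized Wigner matrix,
and Proposition~\ref{prop:gauss} applies to $T/\theta$, which has the same
eigenvectors as $T$.

Now pass from $W$ to $T$ by replacing one entry $(i,j)$, $i\le j$, at a time.
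All intermediate matrices are generalized Wigner matrices with common
constants. At a given step, let $H$ be the current matrix with the entries
$(i,j)$ and $(j,i)$ set to zero. Put
\[
f(s)=F(H+sV),\qquad M=\max_{d\le5}\sup_{|s|\le1/16}|f^{(d)}(s)|.
\]
Both are independent of $w_{ij}$ and $t_{ij}$. Since $|w_{ij}|\le1/16$ w.o.p.,
Lemma~\ref{lem:derivatives}(b) applied to $H+w_{ij}V$ shows that
$M\le N^{1/20}\hn$ w.o.p. Part (a) then gives $\E M\le2N^{1/20}\hn$. For
$s\in\{w_{ij},t_{ij}\}$, Taylor's formula reads
\[
\Big|f(s)-\sum_{d=0}^4\frac{f^{(d)}(0)}{d!}s^d\Big|
\le|s|^5\big(M+N^{C_*}\hn\mathbf 1\{|s|>1/16\}\big).
\]
Taking expectations and using \eqref{eq:match} and the moment bounds,
\[
|\E f(w_{ij})-\E f(t_{ij})|\le CN^{1/20}\big(tN^{-2}+N^{-5/2}\big)\hn .
\]
There are at most $N^2$ steps, so $|\E F(W)-\E F(T)|\le CN^{-1/20}\hn$. We
conclude by \eqref{eq:cutoff} for $W$ and $T$, and
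Proposition~\ref{prop:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi=\varepsilon_0/(2K_2)$ and $\tilde h(x)=h(x)\chi(N^{-2\xi}|x|^2)$. Then
$\Vert\tilde h\Vert_*\le C_hN^{\varepsilon_0/2}$. Both $|X_N|$ and $|G_N|$ are
at most $N^\xi$ w.o.p., the former by Theorem~\ref{thm:input}(iii). As $h$ is
bounded, replacing it by $\tilde h$ changes each expectation by at most
$C_h/N$. Theorem~\ref{thm:general} now gives the claim with
$\varepsilon=\varepsilon_0/2$.
\end{proof}

\subsection{The extremal process}
\begin{proof}[Proof of Corollary~\ref{cor:gumbel}]
Let $f\ge0$ be bounded, with finitely many discontinuities, zero near
$-\infty$ and constant near $+\infty$. We show that, uniformly in $k$,
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\int f\,d\Xi_{N,k}\Big)\longrightarrow
\exp\Big(-\int(1-e^{-f(x)})\tfrac12e^{-x/2}dx\Big).
\end{equation}
Compactly supported continuous $f$ then give the convergence of the point
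process. Step functions give the joint convergence of the numbers of atoms in
finitely many half-lines $(x,\infty)$, and hence that of the largest atoms.

Fix an integer $n>30/\varepsilon_0$. By approximation from above and below, we
may assume that $f=g^n$, where $g$ is a smooth function of the same kind. Put
$\varphi(x)=f(x^2-b_N)$. Then $|\varphi^{(d)}|\le C(\log N)^3\varphi^{1-5/n}$
for $1\le d\le5$. For $x\in\R^N$, let $A=\sum_\alpha\varphi(x_\alpha)$ and
$h(x)=e^{-A}$. By H\"older's inequality,
$\sum_\alpha|\varphi^{(d)}(x_\alpha)|\le CN^{6/n}(1+A)$. Consequently
\[
\hn\le CN^{30/n}\sup_{A\ge0}(1+A)^5e^{-A}=o(N^{\varepsilon_0}).
\]
By Theorem~\ref{thm:general} with $p=1$ and $\bq_\alpha=\be_\alpha$, the left
side of \eqref{eq:laplace} equals $(\E e^{-\varphi(Z)})^N+o(1)$, where $Z$ is a
standard Gaussian. This converges to the right side, because
$N\P(Z^2-b_N>x)\to e^{-x/2}$ for every $x$.
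\end{proof}

\appendix
\section{The dynamical estimate}\label{app}

Here we prove \cite[Theorem 2.4]{BL26}. The idea of comparing the flow with an
Ornstein--Uhlenbeck process is from that paper. Our change is to use the same
rate for every index. The Ornstein--Uhlenbeck generator then commutes with the
rest of the flow, and the reference dynamics is explicit.

Identify the span of the $\bq_a$ with $\R^R$ by an orthonormal basis. Along the
Dyson Brownian motion, let $z_j(s)\in\R^R$ be the projection of $\bv_j(s)$ on
this span. Then $\sum_j|z_j|^2=NR$ and $X_N(s)=\Pi z(s)$, where
$(\Pi z)_a=\scp{\bq_a}{z_{k(a)}}$. Given the eigenvalue path, $z$ is a
diffusion \cite[Theorem 2.3]{BY17} with generator
\[
\mathcal L_s=\sum_{i<j}c_{ij}(s)\mathcal X_{ij}^2,\qquad
\mathcal X_{ij}=z_i\cdot\nabla_j-z_j\cdot\nabla_i,\qquad
c_{ij}=\frac1{2N(\lambda_i-\lambda_j)^2}.
\]
The law of its path is invariant under each sign change $z_j\mapsto-z_j$. In
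this appendix $\ell\ge2$ is arbitrary, and blocks are defined as before. Put
$\kappa_{ij}=1/(|J|-1)$ for distinct $i,j$ in the same block $J$, and
$\kappa_{ij}=0$ otherwise.

\begin{proposition}\label{prop:dyn}
Let $z$ be such a diffusion on $[0,t]$, with deterministic continuous
coefficients $c_{ij}(s)\ge\beta\kappa_{ij}$, where $\beta>0$. Suppose that with
probability at least $1-\omega$, for all $s\le t$, all $a,j$ and all intervals
$I\subset\unn1N$,
\begin{equation}\label{eq:good}
\scp{\bq_a}{z_j}^2\le B,\qquad
\max_{m,n}\Big|\sum_{i\in I}(z_iz_i^\top-\Id)_{mn}\Big|\le B\sqrt{|I|}.
\end{equation}
Then for bounded $h\in\mathcal C^2(\R^Q)$, with the Hessian measured in
operator norm,
\[
\big|\E h(\Pi z(t))-\E h(G_N)\big|
\le CB\Vert\nabla^2h\Vert_\infty\Big(\frac{RQ}{\sqrt\ell}+\frac{Q^2}\ell\Big)
+C\Vert h\Vert_\infty\big(\sqrt{NR}\,e^{-\beta t}+\omega\big).
\]
\end{proposition}

In \cite[Theorem 2.4]{BL26}, one takes $N^{2\xi}\le\ell\le N^{1-\xi}$ and
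$Nt^3\ge c_0\ell$ with $t<1$. One conditions on an eigenvalue path which
satisfies rigidity up to a factor $N^\xi$, and under which \eqref{eq:good}
holds with $B=N^\xi$ and $\omega=N^{-\nu}$. The eigenvalues in a block are then
within $C(\ell/N)^{2/3}$ of each other, so $\beta=c(N/\ell)^{1/3}$ is
admissible. Apply the proposition on $[t/2,t]$, where the eigenvalues are
distinct. This gives the bound of that theorem, with the factor $Nt/\ell\ge c_0$
removed from its first term.

\begin{proof}
By mollifying, we may assume that $h$ is smooth with bounded derivatives. Let
\[
\mathcal B=\sum_{i<j}\kappa_{ij}\mathcal X_{ij}^2,\qquad
\mathcal A=\sum_j(\Delta_j-z_j\cdot\nabla_j).
\]
The coefficients of $\mathcal L_s-\beta\mathcal B$ are nonnegative. So its flow
from time $s$ to time $t$ is $z\mapsto M_sz$, for a random orthogonal
$N\times N$ matrix $M_s$. We take $M_s$ independent of the process $z$ and
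write $\widehat\E$ for its expectation. With $r_s=e^{-\beta(t-s)}$, set
\[
f_s(x)=\E h\big(r_sx+\sqrt{1-r_s^2}\,G_N\big),\qquad
g_s(z)=\widehat\E f_s(\Pi M_sz).
\]
Since $\mathcal A$ commutes with rotations,
$(\partial_s+\mathcal L_s-\beta\mathcal B+\beta\mathcal A)g_s=0$, and
$g_t=h\circ\Pi$. Let $\tau$ be the minimum of $t$ and the first time that
\eqref{eq:good} fails. By It\^o's formula,
\begin{equation}\label{eq:ito}
\big|\E h(\Pi z(t))-\E g_0(z(0))\big|\le2\omega\Vert h\Vert_\infty
+\beta\int_0^t\E\big[\mathbf 1_{s<\tau}\,|(\mathcal B-\mathcal A)g_s(z(s))|\big]ds .
\end{equation}

Because $\sum_j\kappa_{ij}=1$, the first order terms of $\mathcal B$ and
$\mathcal A$ cancel. With $E_i=\sum_j\kappa_{ij}(z_jz_j^\top-\Id)$, what
remains is
\[
(\mathcal B-\mathcal A)g_s=\sum_i\Tr(E_i\nabla^2_{ii}g_s)
-\sum_{i\ne j}\kappa_{ij}\,z_j^\top(\nabla^2_{ij}g_s)z_i .
\]
Let $\mu_{ai}=(M_s)_{k(a)i}$, so that $\sum_i\mu_{ai}^2=1$ and
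$\nabla^2_{ij}g_s=\widehat\E\sum_{a,b}(\partial_a\partial_bf_s)\,
\mu_{ai}\mu_{bj}\,\bq_a\bq_b^\top$. The trace norms of the matrices
$\nabla^2_{ii}g_s$ add up to at most $Q\Vert\nabla^2f_s\Vert_\infty$. For
$s<\tau$ we have $\Vert E_i\Vert\le CRB/\sqrt\ell$. So the first sum is at most
$CBRQ\ell^{-1/2}\Vert\nabla^2f_s\Vert_\infty$.

The second sum equals $\widehat\E\sum_{a,b}(\partial_a\partial_bf_s)U_{ab}$,
where
\[
U_{ab}=\sum_{i\ne j}\kappa_{ij}\mu_{ai}\mu_{bj}\scp{\bq_a}{z_j}\scp{\bq_b}{z_i}.
\]
Sign changes of the $z_j$ do not affect $\tau$. Averaging over them, as in
\cite{BL26}, gives
\[
\E[\mathbf 1_{s<\tau}U_{ab}^2]\le2B^2\sum_{i\ne j}\kappa_{ij}^2\mu_{ai}^2\mu_{bj}^2
\le CB^2/\ell^2 .
\]
So the second sum contributes at most
$CBQ^2\ell^{-1}\Vert\nabla^2f_s\Vert_\infty$. Since
$\Vert\nabla^2f_s\Vert_\infty\le r_s^2\Vert\nabla^2h\Vert_\infty$ and
$\beta\int_0^tr_s^2\,ds\le1/2$, the integral in \eqref{eq:ito} is bounded by
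the first term of the claim.

Finally, $f_0(\Pi M_0z)$ is the integral of $h\circ\Pi$ against
$\mathcal N(r_0M_0z,(1-r_0^2)\Id_{NR})$. As $|M_0z|^2=NR$, the relative entropy
of this law with respect to $\mathcal N(0,\Id_{NR})$ is
$-\frac{NR}2\log(1-r_0^2)$. Pinsker's inequality gives
$|g_0(z(0))-\E h(G_N)|\le C\Vert h\Vert_\infty\sqrt{NR}\,r_0$ when
$r_0\le1/2$, and this bound is trivial otherwise.
\end{proof}

\end{document}
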